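# A short proof of the continuity of bending

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kourouniotis proved that weak convergence of complex measured laminations on a closed surface implies locally uniform convergence of the associated bending deformations of quasi-Fuchsian space. We give a short proof based on two observations. After passing to a subsequence, a fixed disc misses all the laminations. With a base point in that disc, the bending cocycle is an exponential series whose terms are integrals of continuous functions against powers of the measure.

## 1. Introduction

Let $S=\mathbb H^2/\Gamma$ be a closed oriented hyperbolic surface. Let $\mathcal X$ be the space of conjugacy classes of homomorphisms $\Gamma\to PSL(2,\mathbb C)$, with the quotient topology, and let $Q(S)\subset\mathcal X$ be quasi-Fuchsian space.

A complex measured lamination $\mu$ defines a map $B_\mu\colon Q(S)\times\mathbb C\to\mathcal X$, where $B_\mu(q,t)$ is obtained by bending $q$ along $t\mu$. The definitions are recalled in Section 2. Put $\mathcal D_\mu=B_\mu^{-1}(Q(S))$.

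**Theorem.** *Let $\mu_n\to\mu$ be a weakly convergent sequence of complex measured laminations on $S$.*

1. *If $(q_n,t_n)\to(q,t)$ in $Q(S)\times\mathbb C$, then $B_{\mu_n}(q_n,t_n)\to B_\mu(q,t)$ in $\mathcal X$.*
2. *Every compact set $A\subset\mathcal D_\mu$ lies in $\mathcal D_{\mu_n}$ for all large $n$, and $B_{\mu_n}\to B_\mu$ uniformly on $A$.*

Part 2 contains the main theorem of Kourouniotis [K2, Theorem 1], which asserts uniform convergence on compact subsets of $\mathcal D_\mu\cap\bigcup_m\bigcap_{n\ge m}\mathcal D_{\mu_n}$. The other two theorems of [K2] are deduced in Section 5.

### Previous work

Bending was introduced by Thurston. Continuity of earthquakes in a positive lamination appears in Kerckhoff [Ke]. Epstein and Marden [EM] constructed the bending cocycle of a complex measured lamination at a Fuchsian point. They showed that weak convergence gives convergence of cocycles under additional conditions. See [Mc, BB] for developments concerning positive laminations and their complex multiples, and [Bo] for transverse cocycles on a fixed lamination.

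Kourouniotis extended bending to all of $Q(S)$ in [K1] and removed the additional conditions in [K2]. His proof uses fourteen preliminary results, largely on solid cylinders, matrix products and angles of intersection. It then compares two discretisations of each lamination, constructs conjugating matrices that cancel the errors at the endpoints, and ends with a diagonal argument.

Bridgeman, Canary and Sambarino [BCS] rely on [K2] in recent work. Jung [J] has extended the theorem to Anosov representations, using transverse cocycles and estimates in hyperbolic geometry.

### What is new

The contribution of this note is the proof. There are two difficulties, and each is removed by one lemma.

* **Endpoints.** Restricting a measure to the geodesics that cross a segment is not weakly continuous, because mass can slip past an endpoint. Lemma 1 finds a base point that no leaf approaches, so there are no endpoint errors to cancel.
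* **Noncommutativity.** The cocycle is a limit of ordered products. Lemma 2 writes it as a time-ordered exponential series. The integrands are continuous because two disjoint leaves can exchange order only by coinciding.

The only estimate needed is comparison with the series $\sum c^k/k!$. We use no convergence theorem or estimate from the literature on bending. Even the existence of the cocycle follows from Lemma 2.

Both tools have classical origins. Lemma 1 is a version of the familiar device of passing to a Hausdorff limit of laminations (see [CEG]). The series is the Peano–Baker series in Dyson's time-ordered form [D]. To my knowledge they have not been used before to prove this theorem.

## 2. Definitions

**Laminations.** Let $\mathcal G$ be the space of unoriented geodesics of $\mathbb H^2$. The geodesics meeting a compact subset of $\mathbb H^2$ form a compact subset of $\mathcal G$. A *complex measured lamination* is a $\Gamma$-invariant complex Radon measure on $\mathcal G$ whose support consists of pairwise disjoint geodesics, called its *leaves*. Weak convergence means that $\int f\,d\mu_n\to\int f\,d\mu$ for all $f\in C_c(\mathcal G)$.

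In [K2, §3] the measures are instead restricted to the geodesics meeting a closed disc $K$ that projects onto $S$. Every geodesic meets the interior of some translate of $K$. By invariance and a partition of unity, the topology used there is therefore at least as fine as ours, so our results apply to it.

**Quasi-Fuchsian space.** We use the following standard facts [AB, Ma]. The space $Q(S)$ is a complex manifold and is open in $\mathcal X$. Each $q\in Q(S)$ has a unique representative $\rho_q$ whose equivariant boundary embedding $\phi_q\colon\partial\mathbb H^2\to\mathbb{CP}^1$ fixes $0,1,\infty$. The point $\phi_q(u)$ is continuous in $(q,u)$, and both $\phi_q(u)$ and $\rho_q(g)$ are holomorphic in $q$.

For a geodesic $\gamma$ oriented from $u$ to $v$, let $X_q(\gamma)$ be the $2\times2$ matrix with eigenvalue $-\frac12$ on the line $\phi_q(u)$ and eigenvalue $\frac12$ on the line $\phi_q(v)$. Thus $e^{zX_q(\gamma)}$ is the translation by complex distance $z$ along the geodesic of $\mathbb H^3$ from $\phi_q(u)$ to $\phi_q(v)$. The matrix $X_q(\gamma)$ is continuous in $(q,\gamma)$ and holomorphic in $q$.

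**Bending** [EM, K1, K2]. Let $x,y\in\mathbb H^2$ lie on no leaf of $\mu$. Orient the geodesics that separate $x$ from $y$ so that they cross $[x,y]$ from right to left. If $[x,y]$ meets finitely many leaves $\gamma_1,\dots,\gamma_m$, in this order and with masses $z_1,\dots,z_m$, the *bending cocycle* is

$$
C_{\mu,q,t}(x,y)=e^{tz_1X_q(\gamma_1)}\cdots e^{tz_mX_q(\gamma_m)}. \tag{1}
$$

In general one subdivides $[x,y]$, moves the mass of the leaves crossing each piece onto one of those leaves, forms the product (1), and takes the limit as the mesh tends to zero. Then $B_\mu(q,t)$ is the conjugacy class of the homomorphism

$$
g\longmapsto C_{\mu,q,t}(x,gx)\,\rho_q(g). \tag{2}
$$

This class does not depend on the base point $x$. For completeness, that part of the construction is checked in Remark 1.

## 3. Two lemmas

**Lemma 1.** *For every sequence of complex measured laminations on $S$, there are a subsequence and a point $x\in\mathbb H^2$ such that all leaves of all terms of the subsequence are at distance at least $1/4$ from the orbit $\Gamma x$.*

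*Proof.* The union of the leaves of the $n$-th lamination is closed. It is not all of $\mathbb H^2$, since otherwise the tangents to the leaves would give a continuous line field on $S$, whereas $\chi(S)\ne0$. A component of the complement is a convex region bounded by complete geodesics. It therefore contains the interior of an ideal triangle, and hence an open disc of radius $\frac12\log3>\frac12$.

By invariance, we may take the centres $x_n$ of these discs in a fixed compact set. Let $x$ be a subsequential limit of $(x_n)$, and keep the indices with $d(x_n,x)\le1/4$. The corresponding leaves are at distance at least $1/4$ from $x$, and so, by invariance, from $\Gamma x$. ∎

For the second lemma, fix $x\ne y$ and a compact set $Z\subset\mathcal G$ of geodesics separating $x$ from $y$. The crossing point $p(\gamma)\in[x,y]$ is continuous in $\gamma\in Z$. We order the segment from $x$ to $y$.

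Let $L_k\subset Z^k$ be the set of $k$-tuples in which any two entries are equal or disjoint. It is compact, because crossing transversally is an open condition. For $(\gamma_1,\dots,\gamma_k)\in L_k$, choose a permutation $\sigma$ with

$$
p(\gamma_{\sigma(1)})\le\dots\le p(\gamma_{\sigma(k)}), \tag{3}
$$

and set

$$
F_k(q;\gamma_1,\dots,\gamma_k)=X_q(\gamma_{\sigma(1)})\cdots X_q(\gamma_{\sigma(k)}).
$$

Entries with the same crossing point are equal, so the choice of $\sigma$ does not matter. The function $F_k$ is continuous on each of the $k!$ closed sets defined by (3). Hence **$F_k$ is continuous on $Q(S)\times L_k$.**

Let $\mathcal M(Z)$ be the set of complex measures on $Z$ whose support consists of pairwise disjoint geodesics. For $\nu\in\mathcal M(Z)$, the product measure $\nu^{\otimes k}$ is supported in $L_k$. Define

$$
E(\nu,q,t)=I+\sum_{k\ge1}\frac{t^k}{k!}\int_{L_k}F_k(q;\cdot)\,d\nu^{\otimes k}. \tag{4}
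$$

With the operator norm on matrices and the total variation norm on measures, the $k$-th term has norm at most

$$
\frac1{k!}\Big(|t|\,\|\nu\|\,\sup_{\gamma\in Z}\|X_q(\gamma)\|\Big)^k. \tag{5}
$$

So the series converges locally uniformly in $(q,t)$, and its sum is holomorphic in $(q,t)$.

**Lemma 2.**

*(a) If $\nu_n\to\nu$ weakly in $\mathcal M(Z)$ and $(q_n,t_n)\to(q,t)$, then $E(\nu_n,q_n,t_n)\to E(\nu,q,t)$.*

*(b) If $Z$ contains every leaf of $\mu$ that meets $[x,y]$, then the limit defining $C_{\mu,q,t}(x,y)$ exists and equals $E(\mu|_Z,q,t)$.*

*Proof.* (a) The norms $\|\nu_n\|$ are bounded, by the uniform boundedness principle. It follows that $\nu_n^{\otimes k}\to\nu^{\otimes k}$ weakly on $Z^k$: convergence is clear on products $f_1(\gamma_1)\cdots f_k(\gamma_k)$, and these span a dense subspace of $C(Z^k)$.

All these measures are supported in $L_k$, so by Tietze's extension theorem we may test them against $F_k(q;\cdot)$. Also $F_k(q_n;\cdot)\to F_k(q;\cdot)$ uniformly on the compact set $L_k$. Thus each term of (4) converges. By (5) and dominated convergence, so does the sum.

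(b) First let $\nu=\sum_{i=1}^m z_i\delta_{\gamma_i}\in\mathcal M(Z)$, with $p(\gamma_1)<\dots<p(\gamma_m)$, and put $A_i=tz_iX_q(\gamma_i)$. There are $k!/(k_1!\cdots k_m!)$ tuples of length $k=\sum k_i$ in which each $\gamma_i$ occurs $k_i$ times. Therefore

$$
E(\nu,q,t)=\sum_{k_1,\dots,k_m\ge0}\frac{A_1^{k_1}}{k_1!}\cdots\frac{A_m^{k_m}}{k_m!}=e^{A_1}\cdots e^{A_m},
$$

which is the product (1).

Now $p$ is continuous and injective on the compact set of leaves of $\mu$ meeting $[x,y]$, so its inverse is uniformly continuous. Hence the discretisations in the definition of the cocycle move mass in $Z$ by distances that tend uniformly to zero with the mesh. They therefore converge weakly to $\mu|_Z$, and (a) applies. ∎

## 4. Proof of the theorem

**Part 1.** It suffices to show that every subsequence has a further subsequence along which the stated convergence holds. By Lemma 1, we may thus assume that, for some $x$, all the $\mu_n$ are supported in the closed set

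$$
Y=\{\gamma\in\mathcal G: d(\gamma,\Gamma x)\ge1/4\}.
$$

Then so is their weak limit $\mu$. We use $x$ as the base point for all of them.

Fix $g\in\Gamma\setminus\{1\}$. Let $U$ be the open set of geodesics separating $x$ from $gx$, and put $Z=Y\cap U$. No geodesic in $Y$ passes through $x$ or $gx$. So $Z$ is also the set of geodesics in $Y$ that meet $[x,gx]$, and it is compact.

Every $f\in C(Z)$ extends to some $\tilde f\in C_c(U)$, and

$$
\int_Z f\,d\mu_n=\int\tilde f\,d\mu_n\longrightarrow\int\tilde f\,d\mu=\int_Z f\,d\mu .
$$

Thus $\mu_n|_Z\to\mu|_Z$ weakly, and Lemma 2 gives

$$
C_{\mu_n,q_n,t_n}(x,gx)\,\rho_{q_n}(g)\longrightarrow C_{\mu,q,t}(x,gx)\,\rho_q(g).
$$

So the homomorphisms (2) converge, and hence so do their conjugacy classes.

**Part 2.** Fix any metric inducing the topology of $Q(S)$. Suppose the assertion fails. Then there are $\varepsilon>0$ and, along a subsequence, points $a_n\to a$ in $A$ such that $B_{\mu_n}(a_n)$ either lies outside $Q(S)$ or is at distance at least $\varepsilon$ from $B_\mu(a_n)$.

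Apply Part 1 to $(\mu_n)$ and to the constant sequence $\mu$. Both $B_{\mu_n}(a_n)$ and $B_\mu(a_n)$ converge to $B_\mu(a)$, which lies in the open set $Q(S)$. This is a contradiction. ∎

## 5. Bending vector fields

By (2) and (4), $B_\mu$ is holomorphic on the open set $\mathcal D_\mu$, and $B_\mu(q,0)=q$. So

$$
T_\mu(q)=\frac{\partial}{\partial t}\Big|_{t=0}B_\mu(q,t)
$$

is a holomorphic vector field on $Q(S)$. Let $\mathcal{ML}^{++}(S)$ be the space of complex measured laminations with nonnegative real and imaginary parts.

**Corollary** ([K2, Theorems 2 and 3]). *If $\mu_n\to\mu$ weakly, then $T_{\mu_n}\to T_\mu$ uniformly on compact subsets of $Q(S)$. The map $(\mu,q)\mapsto T_\mu(q)$ is continuous on $\mathcal{ML}^{++}(S)\times Q(S)$ and holomorphic in $q$.*

*Proof.* Given $q$, choose a compact neighbourhood $N$ of $q$ and $\varepsilon>0$ such that $B_\mu$ maps $N\times\{|t|\le\varepsilon\}$ into a coordinate chart of $Q(S)$. By the Theorem, so does $B_{\mu_n}$ for large $n$, and the convergence there is uniform. Cauchy's formula in $t$ gives $T_{\mu_n}\to T_\mu$ uniformly on $N$.

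In particular, $(\mu,q)\mapsto T_\mu(q)$ is sequentially continuous. The weak topology on the positive Radon measures on a locally compact second countable space is metrisable. Hence $\mathcal{ML}^{++}(S)$ is metrisable, and continuity follows. ∎

## 6. Remarks

**Remark 1 (bending is well defined).** Fix $\mu,q,t$ and write $C=C_{\mu,q,t}$. Let $x,y,z$ lie on no leaf. The leaves meeting the triangle $xyz$ fall into three compact families, according to which vertex they separate from the other two.

Suppose first that the families are finite. Let $P_x$ be the product (1) over the family cutting off $x$, taken moving away from $x$, and define $P_y,P_z$ likewise. Reversing a geodesic changes the sign of $X_q$. So $C(x,y)=P_xP_y^{-1}$, and similarly for the other two sides. Hence

$$
C(x,y)\,C(y,z)=C(x,z).
$$

Discretising each family and applying Lemma 2 gives this identity in general. Equivariance of $\phi_q$ and invariance of $\mu$ give

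$$
C(gx,gy)=\rho_q(g)\,C(x,y)\,\rho_q(g)^{-1}.
$$

These two identities show that (2) is a homomorphism, and that replacing $x$ by $y$ conjugates it by $C(y,x)$.

**Remark 2 (one base point for all laminations).** Birman and Series [BS] proved that the union of all complete simple geodesics on $S$ is nowhere dense. We did not need this deeper fact. Used in place of Lemma 1, it provides a single disc missed by every lamination. With $x$ the centre of that disc, and its radius in place of $1/4$, Section 4 shows that the homomorphisms (2) themselves converge along the whole sequence, with no conjugation.

## References

[AB] L. Ahlfors and L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960), 385–404.

[BB] R. Benedetti and F. Bonsante, *Canonical Wick rotations in 3-dimensional gravity*, Mem. Amer. Math. Soc. 198 (2009); arXiv:math/0508485.

[BS] J. Birman and C. Series, *Geodesics with bounded intersection number on surfaces are sparsely distributed*, Topology 24 (1985), 217–225.

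[Bo] F. Bonahon, *Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form*, Ann. Fac. Sci. Toulouse Math. (6) 5 (1996), 233–297.

[BCS] M. Bridgeman, R. Canary and A. Sambarino, *Bending, entropy and proper affine actions of surface groups*, arXiv:2602.20146 (2026).

[CEG] R. Canary, D. B. A. Epstein and P. Green, *Notes on notes of Thurston*, in: Analytical and Geometric Aspects of Hyperbolic Space, London Math. Soc. Lecture Note Ser. 111 (1987), 3–92.

[D] F. J. Dyson, *The radiation theories of Tomonaga, Schwinger, and Feynman*, Phys. Rev. 75 (1949), 486–502.

[EM] D. B. A. Epstein and A. Marden, *Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces*, in the same volume as [CEG], 113–253.

[J] H. Jung, *Convergence of cataclysm deformations on Anosov representations and applications*, arXiv:2606.05313 (2026).

[Ke] S. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983), 235–265.

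[K1] C. Kourouniotis, *Bending in the space of quasi-Fuchsian structures*, Glasgow Math. J. 33 (1991), 41–49.

[K2] C. Kourouniotis, *On the continuity of bending*, Geom. Topol. Monogr. 1 (1998), 317–334; arXiv:math/9810195.

[Ma] A. Marden, *The geometry of finitely generated Kleinian groups*, Ann. of Math. 99 (1974), 383–462.

[Mc] C. McMullen, *Complex earthquakes and Teichmüller theory*, J. Amer. Math. Soc. 11 (1998), 283–320.
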